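\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\rad{\mathfrak r}
\def\ot{\otimes}
\def\la{\lambda}
\def\sg{\sigma}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\tG{\widetilde G}
\def\bs{\boldsymbol\sigma}
\def\bt{\boldsymbol\tau}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Loop Algebras of Graded Algebras:\\ Conjugacy and Isomorphism}
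\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We solve the isomorphism problem for the loop and multiloop algebras attached to graded automorphisms of a finitely generated algebra with finite dimensional homogeneous components. The base algebra is subject only to a condition at infinity, satisfied by all graded-simple Lie algebras and by indecomposable Kac-Moody algebras. The proof rests on a conjugacy theorem for gradings that holds for arbitrary algebras over any infinite perfect field. That theorem also shows that a Kac-Moody algebra of characteristic $p$ determines its Cartan matrix once $p$ exceeds $2$ and the absolute values of the entries.
\end{abstract}

\section{Introduction}

Twisted loop algebras entered Lie theory through Kac's realization of the affine algebras \cite[Chapter 8]{K}, and their analogues in several variables play the same role for extended affine Lie algebras. The basic question is when two of them are isomorphic. For a finite dimensional base algebra it has been answered, in any number of variables, by Gille and Pianzola \cite{GP}. For an infinite dimensional base the principal result is that of Allison, Berman and Pianzola \cite{ABP}: the loop algebras of an indecomposable symmetrizable Kac-Moody algebra are classified by outer automorphisms, up to conjugacy and inversion. Their proof uses the conjugacy theorem of Peterson and Kac \cite{PK} and the normal forms of Kac and Wang \cite{KW}. It therefore depends on the invariant form, the root system and the Weyl group of the base.

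We show that a finite generating set and a grading can replace all of this structure, and that the number of variables can be arbitrary.

Let $A$ be a finitely generated algebra, not required to satisfy any identity. Assume that $A$ has a $\Z$-grading that is \emph{quasifinite}, meaning that its components are finite dimensional. The grading cuts $A$ into two halves $A_{\ge0}$ and $A_{<0}$. We call another quasifinite grading \emph{admissible} if it has the same halves up to finite dimensional spaces. We say that $A$ has \emph{stable halves} if, over every extension of the base field, each automorphism either preserves the two halves up to finite dimensional spaces (\emph{first kind}) or exchanges them (\emph{second kind}). This is obvious when the grading is bounded below. We prove it for graded-simple Lie algebras over algebraically closed fields, and for derived algebras of indecomposable Kac-Moody algebras, symmetrizable or not.

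Suppose that $A$ has stable halves and that the base field $k$ is algebraically closed of characteristic $0$. Let $G$ be the group of automorphisms that can be joined to the identity by a rational curve, and put $\Out(A)=\Aut(A)/G$. Write $\simeq_R$ for isomorphism over the ring of Laurent polynomials. Our first main result, Theorem \ref{Thm:One}, concerns finite order automorphisms $\sg,\tau$, each of which preserves or reverses some admissible grading. It states that
$$L(A,\sg)\simeq_R L(A,\tau)\iff \sg\text{ and }\tau\text{ are conjugate in }\Out(A).$$
The second, Theorem \ref{Thm:Many}, concerns commuting $n$-tuples $\bs,\bt$, each of which preserves some admissible grading. It states that $L(A,\bs)\simeq_RL(A,\bt)$ if and only if there are $h\in\Aut(A)$ and a torus $T$ centralized by $\bs$ such that
$$h^{-1}\tau_ih\in\sg_iT\qquad(1\le i\le n).$$
Thus conjugation and the operation called \emph{erasing} in \cite{ABP} account for all isomorphisms between these multiloop algebras. For symmetrizable Kac-Moody algebras the first theorem gives back the classification of \cite{ABP} for the derived algebra. The second applies there to all tuples of the first kind (Proposition \ref{Prop:KMtuples}).

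Both results come from Theorem \ref{Thm:Conj}: \emph{over any infinite perfect field, any two admissible gradings of $A$ commute after an automorphism}. The loop algebra problem needs this over the field $k(t_1,\dots,t_n)$. In positive characteristic the same theorem solves the isomorphism problem for modular Kac-Moody algebras (Theorem \ref{Thm:Modular}).

Conjugacy theorems of this type are known for symmetrizable Kac-Moody algebras in characteristic $0$ \cite{PK} and for multiloop algebras of finite dimensional simple Lie algebras \cite{CGP}. For standard graded associative algebras with semisimple degree zero part, uniqueness of the grading is due to Bell and Zhang \cite{BZ} in the connected case and to Dramburg \cite{D} in general. Some finiteness hypothesis is needed, since the automorphism group of an affine threefold can contain continuous families of nonconjugate maximal tori \cite{Ga}.

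Our method, like that of \cite{PK}, uses highest weight modules. As there is no Cartan matrix from which to build them, we take subquotients of tensor powers of the semi-infinite wedge representation \cite{KP}. Given two gradings $\la$ and $\la'$, we move the curve $\la'(s)$ into general position and form its Gauss decomposition with respect to $\la$. The growth of the diagonal factor defines a third grading $\ell$, which commutes with $\la$. A count of multiplicities in tensor powers shows that $\ell$ is dominant. It follows that the filtrations defined by $\ell$ and $\la'$ can be made transversal, and transversal filtrations produce the required automorphism. The definition of $\ell$ is modelled on the invariant valuations of Luna and Vust \cite{LV}, and its dominance on the description of the valuation cone in \cite{Kn}.

Two limitations should be stated. We do not treat tuples of the second kind in two or more variables. Nor do we treat finite order automorphisms that neither preserve nor reverse an admissible grading; symmetrizable Kac-Moody algebras have none.

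\medskip\noindent\emph{Assumptions and notation.}\smallskip

In Sections \ref{Sec:Aut}--\ref{Sec:Conj}, $K$ is an infinite perfect field and $A$ is a finitely generated $K$-algebra. We write $A_F=A\ot_KF$. A $\Z$-grading $A=\bigoplus A^\la_i$ is identified with the cocharacter $\la$ for which $\la(s)$ acts on $A_i^\la$ by $s^i$. Two subspaces are \emph{commensurable} if their intersection has finite codimension in each.

We fix a quasifinite grading $\la$, put $A^+=A^\la_{\ge0}$ and $A^-=A^\la_{<0}$, and let $p$ be the projection onto $A^+$ along $A^-$. A quasifinite grading is admissible exactly when its projection differs from $p$ by an operator of finite rank. An automorphism $g$ is of the first kind if $gpg^{-1}-p$ has finite rank, and of the second kind if $gpg^{-1}-(1-p)$ has finite rank.

We let $Z(\la)$ be the group of graded automorphisms, and $N(\la)$ the group of automorphisms conjugating $\la$ to $\la^{\pm1}$. They act faithfully on a finite dimensional generating space, and they are linear algebraic groups. We give them their reduced structure. ``Almost all'' means ``all but finitely many''.

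\section{The automorphism group of $A$}\label{Sec:Aut}

An automorphism $g(s)$ of $A_{K(s)}$ is \emph{regular} at $a\in K$ if it and its inverse preserve $A\ot O_a$, where $O_a$ is the local ring at $a$. It then has a value $g(a)\in\Aut(A)$. Since $A$ is finitely generated, $g(s)$ is regular at almost all points. A \emph{path} is an automorphism of the first kind of $A_{K(s)}$ that takes the value $1$ somewhere. Let $G$ be the set of all values of paths. Ranks do not increase under specialization, so the elements of $G$ are of the first kind.

If $h_1,\dots,h_r$ are paths and $f_1,\dots,f_r$ are nonconstant polynomials, we can form the product $\prod h_i(f_i(s))$. Choosing the $f_i$ by interpolation, we see that $G$ is a group, and that finitely many elements of $G$ can be prescribed as the values of a single path at given points. The group $G$ is normalized by automorphisms of either kind. It is unchanged if $\la$ is replaced by another admissible grading, and it contains the $K$-points of every split torus of $Z(\la)$.

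A \emph{refinement} of $\la$ is a split torus $S\subseteq Z(\la)$ having $\la$ as a cocharacter, together with a total group order on its character group $X$ such that $\la(\nu)>0$ implies $\nu>0$. Lexicographic orders have this property. Fix a refinement and write $A=\bigoplus_{\nu\in X}A_\nu$. Each interval of $X$ contains only finitely many weights of $A$.

Let $Z(S)$ be the centralizer of $S$, and put $G_S=G\cap Z(S)$. Let $U^+$ (resp.\ $U^-$) be the group of automorphisms $u$ of the first kind with $(u-1)A_\nu\subseteq A_{>\nu}$ (resp.\ $A_{<\nu}$) for all $\nu$. Then $U^\pm\subseteq G$. Indeed, if $u\in U^+$, then $u^{\pm1}-1$ shift the weights of a finite homogeneous generating set by finitely many positive elements of $X$. Some cocharacter $\chi$ of $S$ is positive on all of them, and $\chi(s)u\chi(s)^{-1}$ is a path with value $1$ at $s=0$. The case of $U^-$ is the same. We put
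$$\Omega=U^-G_SU^+\subseteq G.$$
The three factors of an element of $U^-Z(S)U^+$ are unique.

\begin{lemma}\label{Lem:Trans}
Let $O$ be a commutative $K$-algebra. Let $A_O=\bigoplus P_\nu=\bigoplus Q_\nu$ be two gradings by a totally ordered abelian group, with finitely many degrees in each interval. Suppose that
$$A_O=Q_{\ge\nu}\oplus P_{<\nu}=Q_{>\nu}\oplus P_{\le\nu}\quad\text{for all }\nu.$$
Then the spaces $C_\nu=Q_{\ge\nu}\cap P_{\le\nu}$ form a grading, with $C_{\ge\nu}=Q_{\ge\nu}$ and $C_{\le\nu}=P_{\le\nu}$. There are automorphisms $u,u'$ of $A_O$ with
$$uP_\nu=C_\nu=u'Q_\nu,\qquad (u-1)P_\nu\subseteq P_{<\nu},\qquad (u'-1)Q_\nu\subseteq Q_{>\nu}.$$
\end{lemma}

\begin{proof}
The hypothesis gives $P_{\le\nu}=C_\nu\oplus P_{<\nu}$ and $Q_{\ge\nu}=C_\nu\oplus Q_{>\nu}$. By descending induction, $Q_{\ge\mu}\cap P_{\le\nu}$ is the direct sum of the $C_\kappa$ with $\mu\le\kappa\le\nu$. Every element lies in such an intersection, and clearly $C_\mu C_\nu\subseteq C_{\mu+\nu}$. The projections $C_\nu\to P_\nu$ and $C_\nu\to Q_\nu$ are bijective and multiplicative. Take $u$ and $u'$ to be their inverses.
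\end{proof}

\begin{lemma}[Gauss decomposition]\label{Lem:Gauss}
Let $g(s)$ be an automorphism of the first kind of $A_{K(s)}$, regular at $a$, with $g(a)\in U^-Z(S)U^+$. Then $g(s)=u^-(s)z(s)u^+(s)$, where the factors lie in the groups $U^-$, $Z(S)$, $U^+$ of $A_{K(s)}$ and are regular at $a$. If $g(a)\in\Omega$, then $g(b)\in\Omega$ for almost all $b$.
\end{lemma}

\begin{proof}
Multiplying by constants, we may assume $g(a)=1$. Let $O=O_a$, and let $q$ be the projection onto $A_{\ge\nu}$ or $A_{>\nu}$. Then
$$(qgq)(qg^{-1}q)=q-qg(1-q)g^{-1}q.$$
The last term has finite rank, so its image lies in $V_O$ for a finite sum $V$ of weight spaces. It also vanishes at $a$. Hence the right side is invertible on $qA_O$. The same holds for the product in the other order, so $qgq$ is invertible on $qA_O$. This is the hypothesis of Lemma \ref{Lem:Trans} for $P_\nu=(A_\nu)_O$ and $Q_\nu=gP_\nu$.

Let $u^-$ be the automorphism $u$ of that lemma. It preserves $A^-_O$ and maps $A_O^+$ onto $gA_O^+$, so it is of the first kind. The automorphism $(u^-)^{-1}g$ maps each $P_{\ge\nu}$ onto itself, so it equals $zu^+$, where $z$ is the associated graded automorphism. All three factors have value $1$ at $a$. They are therefore paths, which gives the last assertion.
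\end{proof}

\begin{cor}\label{Cor:Conn}
If $K$ is algebraically closed, then $G\cap Z(\la)=Z(\la)^0$.
\end{cor}

\begin{proof}
The group $Z(\la)^0$ is generated by images of the additive and multiplicative groups, so it lies in $G$. Conversely, let a path have the values $1$ and $z_0\in Z(\la)$. Apply Lemma \ref{Lem:Gauss} at both points, taking for $S$ the image of $\la$. By uniqueness of the decomposition, $z(s)$ is a rational curve in $Z(\la)$ through $1$ and $z_0$.
\end{proof}

\section{The Fock space}\label{Sec:Fock}

We recall the wedge representation in a form that does not refer to a grading. For this we must use the full dual $A^*$, because two admissible gradings can have different graded duals.

Let $\Cl$ be the Clifford algebra generated by $A\oplus A^*$, with $a^2=\xi^2=0$ and $a\xi+\xi a=\xi(a)$. For a subspace $P\subseteq A$ put $P^\natural=P\oplus P^\perp$. Define
$$M=\Cl/\Cl\,(A^+)^\natural,\qquad M^\vee=\Cl/(A^-)^\natural\Cl,$$
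with generators $|0\rangle$ and $\langle0|$. As vector spaces,
$$M=\Lambda(A^-)\ot\Lambda((A^+)^*),\qquad M^\vee=\Lambda((A^-)^*)\ot\Lambda(A^+).$$
The space $M^\vee\ot_{\Cl}M$ is one dimensional, and it gives the natural nondegenerate pairing of these exterior algebras.

Elements of $(A^+)^\natural$ act on $M$ by contraction. So $M$ is simple, and $K|0\rangle$ is the subspace killed by $(A^+)^\natural$. Applying elements of $A$ and $A^*$ one at a time, we obtain, for each $P$ commensurable with $A^+$, a vector $|P\rangle\neq0$ killed by $P^\natural$. It is unique up to a scalar, and $M\simeq\Cl/\Cl P^\natural$. Likewise we have $\langle N|\in M^\vee$ for $N$ commensurable with $A^-$. Moreover
\begin{equation}\label{Eq:Pluecker}
\langle N|P\rangle\ne0\iff A=N\oplus P.
\end{equation}
Indeed, if the sum is direct, we are in the situation of $A^\pm$. If not, some nonzero $x\in A\cup A^*$ lies in $N^\natural\cap P^\natural$, and we insert a relation $xy+yx=1$.

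Giving $A$ degree $1$ and $A^*$ degree $-1$ grades $M=\bigoplus M^{(q)}$ by \emph{charge}. The charge of $|P\rangle$ is $\dim P/(P\cap A^+)-\dim A^+/(P\cap A^+)$.

The pair $(M,M^\vee)$ depends only on the commensurability classes of $A^\pm$. Hence each automorphism $g$ of the first kind has a \emph{lift} $\tilde g\in\GL(M)$, unique up to a scalar, such that $\tilde gx=g(x)\tilde g$ for $x\in\Cl$. The lift has an adjoint on $M^\vee$. Let $\tG$ be the group of all lifts of elements of $G$.

For $g\in U^-Z(\la)U^+$, the \emph{normalized} lift is the one with $\langle0|\tilde g|0\rangle=1$. Elements of $Z(\la)$ and $U^\pm$ will always act through their normalized lifts. Those of $Z(\la)U^+$ fix $|0\rangle$, and those of $U^-$ fix $\langle0|$. So for $g=uh$ with $u\in U^-$ and $h\in Z(S)U^+$, and for $x_i,y_i\in A\cup A^*$,
\begin{equation}\label{Eq:Wick}
\langle0|y_1\cdots y_q\,\tilde g\,x_1\cdots x_r|0\rangle=\langle0|(u^{-1}y_1)\cdots(u^{-1}y_q)(hx_1)\cdots(hx_r)|0\rangle .
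\end{equation}
By the Clifford relations, the right side is a fixed polynomial in the numbers $\xi(a)$ and $\xi(pa)$, where $a\in A$ and $\xi\in A^*$ run over its factors.

Call a function on $\tG^r$ \emph{polynomial} if it is a polynomial in matrix coefficients $\langle\xi,\tilde g_iv\rangle$, with $\xi\in M^\vee$ and $v\in M$, that is homogeneous with respect to each $\tilde g_i$. Its vanishing depends only on $(g_1,\dots,g_r)\in G^r$.

\begin{lemma}\label{Lem:Dense}
Given finitely many nonzero polynomial functions on $\tG^r$, there is a point at which none of them vanishes and $g_1\cdots g_r\in\Omega$.
\end{lemma}

\begin{proof}
Choose paths $g_1(s),\dots,g_r(s)$, all equal to $1$ at $s=0$, such that each given function $f$ is nonzero at the values $g_i(c)$ for some point $c=c(f)$. Write $g_i(s)=g_i(c)h_i(s)$. By Lemma \ref{Lem:Gauss} and \eqref{Eq:Wick}, there is a rational function, regular at $c$, that gives the value of $f$ at $(\tilde g_i(c)\tilde h_i(b))_i$ for $b=c$ and for almost all $b$. So $f$ is nonzero at $(g_i(b))_i$ for almost all $b$. Also $g_1(b)\cdots g_r(b)\in\Omega$ for almost all $b$.
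\end{proof}

In particular $\tG$ preserves charge, since lifts of elements of $\Omega$ do.

Let $B$ be a basis of $A$ consisting of weight vectors for $S$, and put $B^+=B\cap A^+$. A subset $J\subseteq B$ that differs from $B^+$ by a finite set gives a vector $|J\rangle=|\operatorname{span}J\rangle$ of weight
$$\wt J=\sum_{b\in J\setminus B^+}\wt b-\sum_{b\in B^+\setminus J}\wt b.$$
For every $c$, only finitely many $J$ satisfy $\la(\wt J)\ge c$. Let $M_\nu$ be the span of the $|J\rangle$ of weight $\nu$, and define the dual space $M^\vee_\nu$ similarly. A vector $v\in M$ has components $v_\nu\in M_\nu$, possibly infinitely many. However, the description of the pairing by exterior algebras shows that
\begin{equation}\label{Eq:Finite}
\langle\xi,v\rangle=\sum_\nu\langle\xi_\nu,v_\nu\rangle,\quad\text{with finitely many nonzero terms.}
\end{equation}
The same statements hold for the weights of any admissible grading $\la'$, lifted so as to fix $|A^{\la'}_{\ge0}\rangle$.

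A $\tG$-submodule $U\subseteq M$ is \emph{closed} if $U=U^{\perp\perp}$. By \eqref{Eq:Finite} and the independence of characters, a vector lies in $U$ if and only if all its components do. If $U'\subseteq U$ are closed, then $U/U'$ is in duality with $U'^\perp/U^\perp$, and this pair inherits the weight spaces and \eqref{Eq:Finite}, both for $S$ and for $\la'$. These properties also pass to tensor products.

By a \emph{module} we mean a dual pair $(V,V^\vee)$ obtained from $(M,M^\vee)$ by finitely many tensor products and closed subquotients. It is a subquotient of some $M^{\ot n}$, and $n$ is its \emph{level}. It is \emph{irreducible} if it is nonzero and has no proper nonzero closed submodule. A nonzero module $V$ has a largest $S$-weight, denoted by $\mu(V)$.

\begin{lemma}\label{Lem:Series}
For every $c$, a module $V$ has a finite chain of closed submodules in which each factor is irreducible or has no $\la$-weight $\ge c$. The same holds with $\la'$ in place of $\la$.
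\end{lemma}

\begin{proof}
Write $V_{\ge c}$ for the sum of the weight spaces in question, and use induction on its dimension. Choose a closed submodule $U$ with $U_{\ge c}$ nonzero and of least dimension. We may assume that $U$ is generated, as a closed submodule, by $U_{\ge c}$. Then $U'_{\ge c}=0$ for every proper closed submodule $U'$ of $U$. So there is a largest such $U'$, namely the annihilator of the submodule generated by $U^\vee_{\ge c}$, and $U/U'$ is irreducible. Apply the induction hypothesis to $V/U$.
\end{proof}

For $u\in U^-$ and $\alpha\in X$, let $u_\alpha:V_\nu\to V_{\nu-\alpha}$ denote the corresponding component of the action of $u$.

\begin{lemma}\label{Lem:Unip}
There are a well-ordered submonoid $D\subseteq X_{\ge0}$ and integers $c(\alpha)$ with the following property. For every module $V$ and weight $\nu$, we have $u_0=1$, and $u_\alpha=0$ for $\alpha\notin D$. As $u$ runs over $U^-$, the maps $u_\alpha$ on $V_\nu$ span a space of dimension at most $c(\alpha)$. Similarly, $u-1$ strictly raises weights if $u\in U^+$.
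\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be homogeneous generators of $A$. For $b\in B$ with $\wt b<\wt x_i$, regard the coefficient of $b$ in $u(x_i)$ as a coordinate on $U^-$ of degree $\wt x_i-\wt b>0$. Let $D$ be the monoid generated by these degrees. Only finitely many coordinates have a degree on which $\la$ lies below a given bound. Dickson's lemma therefore shows that $D$ is well-ordered, and that the number $c(\alpha)$ of monomials of degree $\alpha$ in the coordinates is finite.

The matrix entries of $u$ on $A$ are polynomials in the coordinates. Since intervals contain finitely many weights, so are the entries of $u^{-1}$ and of $upu^{-1}$. By \eqref{Eq:Wick}, so are the matrix coefficients of $u$ between weight vectors of $M$, and hence of $V$. Conjugating by $S(K)$, we see that the polynomials giving the entries of $u_\alpha$ can be taken homogeneous of degree $\alpha$. The assertions follow, and the proof for $U^+$ is the same.
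\end{proof}

\begin{lemma}\label{Lem:Top}
Let $W$ be irreducible, let $\mu=\mu(W)$, and let $\pi$ be the projection onto $W_\mu$.
\begin{itemize}
\item[\rm(a)] If $g=u^-zu^+\in\Omega$, then its normalized lift satisfies $\pi\tilde g|_{W_\mu}=z|_{W_\mu}$.
\item[\rm(b)] The operators $\pi\tilde g|_{W_\mu}$, $\tilde g\in\tG$, span the image $E$ of the group algebra of $G_S$, and $W_\mu$ is a simple $E$-module.
\item[\rm(c)] If $\mu-\alpha$ is a weight of $W$, then $\alpha\in D$ and $\dim W_{\mu-\alpha}\le c(\alpha)\dim W_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Unip}, $U^+$ fixes $W_\mu$ and $U^-$ fixes $W^\vee_\mu$. This gives (a). By Lemma \ref{Lem:Dense}, a linear relation among matrix coefficients that holds on $\Omega$ holds on $G$. This gives the first part of (b). If $0\ne w\in W_\mu$, then $\tG w$ has zero annihilator in $W^\vee$, so the components of its elements span every weight space. Taking the weight $\mu$ finishes (b). Taking the weight $\mu-\alpha$, and restricting to $\Omega$ again, we find that $W_{\mu-\alpha}$ is spanned by the spaces $u_\alpha W_\mu$. This gives (c).
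\end{proof}

\section{Conjugacy of gradings}\label{Sec:Conj}

In this section $S$ is a \emph{maximal} split torus of $Z(\la)$, ordered so as to be a refinement of $\la$, and $\la'$ is an admissible grading. For a nonzero module $V$, let $e(V)$ be its largest $\la'$-weight. We extend the degree of rational functions to an algebraic closure of $F=K((1/s))$.

\begin{lemma}\label{Lem:Slope}
Let $z(s)\in Z(S)(K(s))$. There is $\ell\in\Hom(X,\Q)$ such that, for every $\nu$, all eigenvalues of $z(s)$ on $A_\nu$ have degree $\ell(\nu)$.
\end{lemma}

\begin{proof}
Decompose each $A_\nu\ot F$ according to the degrees of the eigenvalues. This can be done over $F$, since $F$ is complete. The result is a $\Q$-grading of the algebra $A_F$. As $A$ is finitely generated, a multiple of this grading is a cocharacter of $Z(S)$ defined over $F$. So it suffices to see that $S$ is still a maximal split torus over $F$.

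Since $K$ is perfect, the reductive quotient of $Z(S)^0/S$ is defined over $K$, and it is anisotropic. It stays anisotropic over $F$. Indeed, its varieties of parabolic subgroups are projective, so an $F$-point would specialize to a $K$-point. Its central torus acquires no new characters, because $K$ is algebraically closed in $F$.
\end{proof}

\begin{lemma}\label{Lem:Ell}
There are $\ell\in\Hom(X,\Q)$ and $c_0\in\Q$ such that
$$e(W)=\ell(\mu(W))+nc_0$$
for every irreducible module $W$, where $n$ is the level of $W$.
\end{lemma}

\begin{proof}
This is a system of linear equations in finitely many unknowns, so it suffices to solve it for finitely many $W$ at a time. For each $W$ use the notation of Lemma \ref{Lem:Top}. Let $\pi'$ be the projection onto the $\la'$-weight space of weight $e(W)$, and put
$$m(\tilde g_1,\tilde g_2)=\pi\tilde g_1\pi'\tilde g_2|_{W_\mu}.$$
This is the coefficient of $b^{e(W)}$ in the Laurent polynomial $b\mapsto\pi\tilde g_1\tilde\la'(b)\tilde g_2|_{W_\mu}$, so it lies in $E$. These operators span an ideal of $E$, and the ideal is nonzero because $W$ is irreducible. It is not nilpotent, since $W_\mu$ is a faithful simple $E$-module. By Wedderburn's theorem, a finite dimensional associative algebra spanned by nilpotent elements is nilpotent \cite[Theorem 2.3.1]{H}. So some $m(\tilde g_1,\tilde g_2)$ is not nilpotent.

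Apply Lemma \ref{Lem:Dense} to coefficients of characteristic polynomials. We obtain $g_1,g_2$ with $g_1g_2\in\Omega$ such that $m(\tilde g_1,\tilde g_2)$ is not nilpotent for any of our finitely many $W$. By Lemma \ref{Lem:Gauss}, applied at $s=1$,
$$g_1\la'(s)g_2=u^-(s)z(s)u^+(s).$$
Let $\ell$ be attached to $z(s)$ by Lemma \ref{Lem:Slope}. Let $c_0$ be the degree of the nonzero Laurent polynomial $\gamma(s)=\langle0|\tilde g_1\tilde\la'(s)\tilde g_2|0\rangle$. By Lemma \ref{Lem:Top}(a),
$$\pi\tilde g_1\tilde\la'(s)\tilde g_2|_{W_\mu}=\gamma(s)^n\,z(s)|_{W_\mu}$$
holds at almost all points of $K$, and hence over $K(s)$.

The leading coefficient of the left side is not nilpotent, so the left side has an eigenvalue of degree $e(W)$. The weight spaces of $M^{\ot n}$ are sums of tensor products of exterior powers of the $A_\nu$ and their duals. So every eigenvalue of the right side has degree $nc_0+\ell(\mu)$.
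\end{proof}

Call an element $\ell\in\Hom(X,\Q)$ \emph{dominant} if $\ell(\nu)\le\ell(\mu(W))$ for every weight $\nu$ of every irreducible module $W$. The next lemma is the main step.

\begin{lemma}\label{Lem:Dom}
The element $\ell$ of Lemma \ref{Lem:Ell} is dominant. Consequently, for every nonzero module $V$ of level $n$, the largest value of $\ell+nc_0$ on the $S$-weights of $V$ is $e(V)$.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is not dominant. Since $D$ is well-ordered, there is a least $\alpha\in D$ such that $\ell(\alpha)<0$ and $\mu(W)-\alpha$ is a weight of some irreducible $W$. Fix such a $W$, and put $\mu=\mu(W)$ and $d=\dim W_\mu$. In $V=W^{\ot r}$ we have
$$\dim V_{r\mu}=d^r,\qquad\dim V_{r\mu-\alpha}\ge r\,d^{r-1}.$$
Choose a chain as in Lemma \ref{Lem:Series} in which these two weights occur only in irreducible factors.

Let $W'$ be a factor containing the weight $r\mu-\alpha$. Write $\mu(W')=r\mu-\beta$, so that $\beta\ge0$ and $\alpha-\beta\in D$. We have $e(W')\le e(V)=r\,e(W)$, and $W'$ has the same level as $V$. By Lemma \ref{Lem:Ell} this means that $\ell(\beta)\ge0$. Hence $\ell(\alpha-\beta)<0$, and the minimality of $\alpha$ forces $\beta=0$.

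Lemma \ref{Lem:Top}(c) now gives $\dim W'_{r\mu-\alpha}\le c(\alpha)\dim W'_{r\mu}$. Summing over the factors, we get $r\,d^{r-1}\le c(\alpha)d^r$. This is false for large $r$, so $\ell$ is dominant.

For irreducible modules the second assertion follows from dominance and Lemma \ref{Lem:Ell}. The general case follows from Lemma \ref{Lem:Series}, used for both $\la$ and $\la'$.
\end{proof}

\begin{theorem}[Conjugacy theorem]\label{Thm:Conj}
Let $A$ be a finitely generated algebra over an infinite perfect field, with a quasifinite grading $\la$. Let $S$ be a maximal split torus of $Z(\la)$, ordered as above. Then every admissible grading $\la'$ is conjugate under $G$ to exactly one dominant cocharacter of $S$. In particular, a conjugate of $\la'$ commutes with $\la$.
\end{theorem}

\begin{proof}
Let $\ell$ and $c_0$ be as above. Fix $j\in\Z$ and put $P=A^{\la'}_{\ge j}$. Let $q$ be the charge of $|P\rangle$ and let $e$ be its $\la'$-weight. Use the description of weights by subsets of a $\la'$-homogeneous basis. It shows that $e=e(M^{(q)})$, and that this weight has multiplicity one in $M^{(q)}$. It also shows that the $\la'$-weights of $M^{(q+1)}$ are at most $e+j-1$, and that those of $M^{(q-1)}$ are at most $e-j$.

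By Lemma \ref{Lem:Dom} there is $|J\rangle\in M^{(q)}$ with $\ell(\wt J)+c_0=e$. Applying that lemma to $|J\cup\{b\}\rangle$ and $|J\setminus\{b\}\rangle$, we obtain
$$\ell(\wt b)\le j-1\quad(b\notin J),\qquad\ell(\wt b)\ge j\quad(b\in J).$$
Since $j$ is arbitrary, $\ell$ is integral on the weights of $A$. These generate $X$, so $\ell$ is a cocharacter of $S$. Moreover $J$ is a basis of $A^\ell_{\ge j}$. Thus $\ell$ is an admissible grading, and $|A^\ell_{\ge j}\rangle$ has the same charge as $|A^{\la'}_{\ge j}\rangle$.

Let $U$ be the closed submodule generated by $|P\rangle$. All $\la'$-weights of $M^{(q)}/U$ are less than $e$. So $|J\rangle\in U$, by Lemma \ref{Lem:Dom}. Therefore $\langle A^\ell_{<j}|$ does not annihilate $U$, and the polynomial function $\langle A^\ell_{<j}|\tilde g|P\rangle$ on $\tG$ is nonzero.

Choose $N$ such that the spaces $A^\ell_j$ with $|j|\le N$ generate $A$. By Lemma \ref{Lem:Dense} and \eqref{Eq:Pluecker}, we can replace $\la'$ by a $G$-conjugate so that
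\begin{equation}\label{Eq:Transv}
A=A^{\la'}_{\ge j}\oplus A^\ell_{<j}
\end{equation}
for $|j|\le N$. This replacement does not change charges.

We claim that \eqref{Eq:Transv} then holds for all $j$. The inclusion $A^\ell_i\subseteq A^{\la'}_{\ge i}+A^\ell_{<i}$ holds for $|i|\le N$, and so, by taking products, for all $i$. By descending induction, $A=A^{\la'}_{\ge j}+A^\ell_{<j}$ for all $j$. The projection $A^{\la'}_{\ge j}\to A^\ell_{\ge j}$ is thus surjective. Its index is the difference of the charges, which is zero. So it is injective, and the claim follows.

Now Lemma \ref{Lem:Trans} gives a grading $C$ and automorphisms $u,u'$ with $uA^\ell_j=C_j=u'A^{\la'}_j$. The grading $C$ is admissible, since $C_{\ge0}=A^{\la'}_{\ge0}$ and $C_{<0}=A^\ell_{<0}$. So $u$ and $u'$ are of the first kind. They are unitriangular for admissible gradings, and hence lie in $G$. Therefore $\la'$ is $G$-conjugate to $\ell$.

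For uniqueness, let $\ell_1,\ell_2$ be dominant, admissible and $G$-conjugate. Their normalized lifts are conjugate up to a factor $s^c$. Comparing largest weights gives $\ell_1(\mu(W))=\ell_2(\mu(W))+c$ for all irreducible $W$ of level $1$. Let $\nu$ be a weight of $A$. Each of $|A_{\ge\nu}\rangle$ and $|A_{>\nu}\rangle$ has the largest weight that occurs in its charge, so each of these weights is some $\mu(W)$. Their difference is $(\dim A_\nu)\nu$. Hence $\ell_1(\nu)=\ell_2(\nu)$.
\end{proof}

\begin{cor}\label{Cor:Tori}
Any two maximal split tori of $\Aut(A)$ that contain admissible gradings are conjugate.
\end{cor}

\begin{proof}
Let $S\ni\la$ and $S'\ni\la'$ be such tori. By the theorem we may assume that $\la'$ is a cocharacter of $S$. Then $S$ and $S'$ are maximal split tori of the linear algebraic group $Z(\la')$. Over a perfect field these are conjugate \cite[15.14]{Bo}.
\end{proof}

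\section{Automorphisms of the first and second kind}\label{Sec:Ends}

For many Lie algebras, admissibility is automatic up to sign. In this section the base field is arbitrary.

\begin{prop}\label{Prop:Ends}
Let $L$ be a finitely generated Lie algebra with a quasifinite grading. Suppose that $L$ has a graded ideal $\rad$ such that
\begin{itemize}
\item[\rm(i)] $L$ is the only graded ideal not contained in $\rad$;
\item[\rm(ii)] both halves of $L/\rad$ are infinite dimensional.
\end{itemize}
If $\la'$ is a quasifinite grading of $L$ with both halves infinite dimensional, then $\la'$ or $\la'^{-1}$ is admissible. In particular, every automorphism of $L$ is of the first or the second kind.
\end{prop}

\begin{proof}
Write $\equiv$ for equality modulo operators of finite rank. Let $\vp$ be the projection onto $L^{\la'}_{\ge0}$ along $L^{\la'}_{<0}$. Then $[\vp,\ad x]\equiv0$ for all $x\in L$. We must show that $\vp\equiv p$ or $\vp\equiv1-p$.

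Let $V=\bigoplus_{|i|\le d}L_i$ generate $L$, and let $B^\pm$ be the subalgebras generated by $V_{>0}$ and $V_{<0}$. By the Jacobi identity and induction, $B^-+V+B^+$ is stable under $\ad V$. Hence $L_{>0}=B^+$ and $L_{<0}=B^-$.

Let $\vp_j$ be the component of $\vp$ of degree $j$. There is $N\geq 1$ such that, for homogeneous $x\in V$ and $v\in L$,
\begin{equation}\label{Eq:Almost}
\vp_j[x,v]=[x,\vp_jv]\quad\text{whenever }|\deg x+\deg v+j|\ge N.
\end{equation}
Choose $J\ge N$ with $\vp_j(V)=0$ for $|j|>J$. Elements of nonzero degree are sums of iterated brackets of generators of one sign. So \eqref{Eq:Almost} gives $\vp_j(L_i)=0$ when $j>J$ and $i+j\ge N$, and also when $j<-J$ and $i+j\le-N$. Hence $\vp(L_{\ge0})\subseteq L_{\ge-J}$ and $\vp(L_{<0})\subseteq L_{\le J}$, so $[\vp,p]\equiv0$.

Put $\psi=p\vp p$. Then $\psi^2\equiv\psi$, and $\psi$ has no components of degree greater than $J$. We will show that $\psi\equiv0$ or $\psi\equiv p$. By symmetry, $(1-p)\vp(1-p)$ is $\equiv0$ or $\equiv1-p$. As $\vp\not\equiv0,1$, this will finish the proof.

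Call a graded subspace $I\subseteq L_{\ge a}$ \emph{stable} if $[V,I]\subseteq I+L_{<a}$. The ideal generated by such an $I$ is $U(L_{<0})U(L_{\ge0})I$, and it meets $L_{\ge a}$ in $I$. So by (i),
\begin{equation}\label{Eq:Stable}
\text{a stable subspace of $L_{\ge a}$ is contained in $\rad$ or equals $L_{\ge a}$.}
\end{equation}
A \emph{germ} is a homogeneous linear map $\chi:L_{\ge a}\to L$ such that $\chi[x,v]=[x,\chi v]$ whenever $x\in V$ and $v$ are homogeneous and both $v$ and $[x,v]$ have degree at least $a$. We identify germs that agree in large degrees. Germs can be composed, their kernels are stable, and each $\psi_j$ defines a germ.

We claim that germs commute. The identity $\chi[x,v]=[x,\chi v]$ extends to all $x\in L_{>0}$ and $v\in L_{\ge a}$. So if $b$ is large and $x,y\in L_{\ge b}$, then
$$\chi\chi'[x,y]=[\chi x,\chi'y]=\chi'\chi[x,y].$$
By \eqref{Eq:Stable} it is enough to show that $[L_{\ge b},L_{\ge b}]\not\subseteq\rad$. The elements $x$ with $[x,L_{\ge c}]\subseteq\rad$ for some $c$ form a graded ideal. If it contained $L_{\ge b}$, it would contain $V$, by (i) and (ii). Then $L/\rad$ would have a nonzero homogeneous central element. This would span a graded ideal, contrary to (i) and (ii). The claim follows.

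The formal sums $\sum_{j\le j_0}\chi_j$ of germs, where $\chi_j$ has degree $j$, therefore form a commutative ring $\mathcal R$. In it, $\sum\psi_j$ is an idempotent. The rule $\chi_j\mapsto(1+y)^j\chi_j$ defines a ring homomorphism $\mathcal R\to\mathcal R[[y]]$ that is the identity modulo $y$. Two idempotents of $\mathcal R[[y]]$ that agree modulo $y$ are equal. Since $(1+y)^j\ne1$ for $j\ne0$, the germ of $\psi_j$ is zero for all $j\ne0$.

So the germ of $\psi_0$ is idempotent. For large $a$, the kernels of $\psi_0$ and $1-\psi_0$ are stable and have sum $L_{\ge a}$. By \eqref{Eq:Stable} and (ii), one of them is $L_{\ge a}$. Replacing $\psi$ by $p-\psi$ if necessary, we may assume that every $\psi_j$ has germ zero. Then $\psi$ strictly lowers all sufficiently large degrees. Hence the image of $p-\psi$ has finite codimension in $L_{\ge0}$. Since $\psi(p-\psi)\equiv0$, we conclude that $\psi\equiv0$.
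\end{proof}

\begin{cor}
A finitely generated graded-simple quasifinite Lie algebra over an algebraically closed field has stable halves.
\end{cor}

\begin{proof}
If one half is finite dimensional, all automorphisms are of the first kind. Otherwise we take $\rad=0$. The degree zero endomorphisms of the adjoint module form a finite dimensional division algebra, so they are scalars. By the graded density theorem, the algebra stays graded-simple under field extension.
\end{proof}

\section{Kac-Moody Lie algebras}\label{Sec:KM}

Let $C=(c_{ij})$ be a generalized Cartan matrix, not necessarily symmetrizable, with root lattice $Q$ and root system $\Delta$. Let $\g_\Z$ be the Lie subring generated by the Chevalley generators $e_i,f_i$ in the Kac-Moody algebra of $C$ over $\Q$. For any field $K$, put $\g_K(C)=\g_\Z\ot K$. In characteristic $0$ this is the derived Kac-Moody algebra.

In every characteristic $\g_K(C)$ is generated by the $e_i$ and $f_i$. It is $Q$-graded with support $\Delta\cup\{0\}$, and its component of degree $0$ is spanned by the $h_i=[e_i,f_i]$. The principal grading, given by $\deg e_i=1=-\deg f_i$, is quasifinite. We consider the condition
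\begin{equation}\label{Eq:Char}
\operatorname{char}K=0\quad\text{or}\quad\operatorname{char}K>\max_{i,j}|c_{ij}|.
\end{equation}
Since $c_{ii}=2$, this excludes characteristic $2$.

\begin{lemma}\label{Lem:KM}
Suppose that $C$ is indecomposable and not of finite type, and that \eqref{Eq:Char} holds. Then $\g_K(C)$ satisfies the hypotheses of Proposition \ref{Prop:Ends}. Consequently it has stable halves.
\end{lemma}

\begin{proof}
Let $\rad$ be the sum of the graded ideals whose degree zero part is killed by all simple roots. Any other graded ideal contains an $h$ with $\alpha_i(h)\ne0$ for some $i$. It then contains $e_i,f_i,h_i$, and so contains $e_j,f_j$ whenever $c_{ij}\ne0$. This gives (i).

By \eqref{Eq:Char} and the Serre relations, the denominators occurring in the action of $\exp\ad e_i$ and $\exp\ad f_i$ on the generators are invertible in $K$. So these automorphisms act on $\g_K(C)$. Hence for each real root $\alpha$ there are root vectors $x,y$ of degrees $\pm\alpha$ with $\alpha([x,y])=2$. They do not lie in $\rad$. There are infinitely many real roots, which gives (ii). The argument applies equally to every extension of $K$.
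\end{proof}

\begin{theorem}\label{Thm:Modular}
Let $C$ be indecomposable, and let $K$ be a field satisfying \eqref{Eq:Char}. If $C'$ is any generalized Cartan matrix with $\g_K(C')\simeq\g_K(C)$, then $C'=C$ up to a permutation of the indices.
\end{theorem}

\begin{proof}
We may assume that $K$ is algebraically closed, and we identify the two algebras. Let $T$ and $T'$ be the tori defining the two root lattice gradings. An automorphism centralizing $T$ multiplies $e_i$ and $f_i$ by scalars. These scalars are mutually inverse, because $[[e_i,f_i],e_i]=2e_i\ne0$. So $T$ is its own centralizer, and likewise so is $T'$.

The principal grading of $C'$, or its inverse, is admissible for that of $C$. This is trivial in finite dimension, and otherwise it follows from Lemma \ref{Lem:KM}. By Corollary \ref{Cor:Tori}, $T$ and $T'$ are conjugate. So there is an isomorphism of root lattices carrying $\Delta(C')$ onto $\Delta(C)$.

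This isomorphism takes the simple roots of $C'$ to a root basis of $\Delta(C)$. Every root basis is conjugate under the Weyl group to the set of simple roots or to its negative \cite[Proposition 5.9]{K}. Finally, a generalized Cartan matrix can be read from the root strings through its simple roots.
\end{proof}

\begin{rem}
For symmetrizable matrices in characteristic $0$, Theorem \ref{Thm:Modular} is due to Peterson and Kac \cite{PK}. Their argument uses the Casimir operator. For the related problem for complete Kac-Moody groups in positive characteristic, see \cite{M}.
\end{rem}

\section{Erasing}\label{Sec:Erasing}

From now on $k$ is algebraically closed of characteristic $0$, with a compatible system of primitive roots of unity $\zeta_m$. Put
$$R=k[t_1^{\pm1},\dots,t_n^{\pm1}]\subseteq R_m=k[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad t_i=z_i^m,$$
and let $K\subseteq K_m$ be the fraction fields. The Galois group $\Gamma$ is generated by the substitutions $\gamma_i:z_i\mapsto\zeta_mz_i$.

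Let $\bs=(\sg_1,\dots,\sg_n)$ be commuting automorphisms of a $k$-algebra $A$ with $\sg_i^m=1$. The \emph{multiloop algebra} $L(A,\bs)$ is the $R$-algebra of common fixed points of the $\sg_i\ot\gamma_i^{-1}$ in $A\ot R_m$. Up to $R$-isomorphism it does not depend on $m$. By Galois descent, an $R$-isomorphism $L(A,\bs)\to L(A,\bt)$ is the same thing as an automorphism $\vp$ of $A\ot R_m$ over $R_m$ such that
\begin{equation}\label{Eq:Cocycle}
{}^{\gamma_i}\vp=\tau_i\,\vp\,\sg_i^{-1}\qquad(1\le i\le n).
\end{equation}
The same is true with $K$ and $K_m$ in place of $R$ and $R_m$.

We say that $\bs$ and $\bt$ are \emph{equivalent by erasing} in a group $H$ if there are $h\in H$ and a torus $T\subseteq H$ centralized by $\bs$ such that $h^{-1}\tau_ih\in\sg_iT$ for all $i$. In that case $h^{-1}\tau_ih=\sg_i\chi_i(\zeta_m)$ for suitable cocharacters $\chi_i$ of $T$. Then
\begin{equation}\label{Eq:Erase}
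\vp=h\,\chi_1(z_1)\cdots\chi_n(z_n)
\end{equation}
is a solution of \eqref{Eq:Cocycle} over $R_m$.

The next proposition is, in substance, due to Gille and Pianzola \cite{GP}, and its part (c) to Pianzola \cite{P}. We give a short proof of the form that we need, using the specialization method of \cite{RY}. For a linear algebraic group $H$ over $k$, let ${}_{\bs}H$ be its $K$-form whose $K$-points are the solutions of \eqref{Eq:Cocycle} with $\bt=\bs$.

\begin{prop}\label{Prop:Finite}
Let $\bs,\bt$ be commuting $n$-tuples of period $m$ in a linear algebraic group $H$ over $k$. Let $T$ be a maximal torus of the centralizer $H^{\bs}$.
\begin{itemize}
\item[\rm(a)] $T_K$ is a maximal split torus of ${}_{\bs}H$.
\item[\rm(b)] If \eqref{Eq:Cocycle} has a solution in $H(K_m)$, then $\bs$ and $\bt$ are equivalent by erasing in $H$.
\item[\rm(c)] If $n=1$ and $\tau\in\sg H^0$, then $\sg$ and $\tau$ are equivalent by erasing in $H$.
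\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $H^0$ is reductive and $T=1$. Embed $H$ in $\SL(V)$. Let $O\subseteq K_m$ be the valuation ring defined by the lexicographic order on monomials. The group $\Gamma$ preserves $O$ and acts trivially on its residue field $k$. We claim that every solution $\vp\in H(K_m)$ of \eqref{Eq:Cocycle} has entries in $O$.

If not, there is a monomial $y$ in the maximal ideal such that $y\vp$ has entries in $O$ and has nonzero reduction $x\in\End(V)$. Then $\tau_ix\sg_i^{-1}\in k^\times x$. Let $H^0$ act on $\End(V)$ by right multiplication, and let $f$ be a homogeneous invariant of degree $d>0$. Since $\vp$ lies in a single component of $H$, we have $f(\vp)\in k$. So $f(y\vp)=y^df(\vp)$ reduces to $0$, and $f(x)=0$. Thus $x$ is unstable.

Fix a norm on cocharacters that is invariant under $H$. By Kempf's theorem \cite[Theorem 3.4]{Ke}, the optimal destabilizing cocharacters of $x$ all define the same parabolic subgroup, and they form a principal homogeneous space under its unipotent radical. This set is unchanged when $x$ is multiplied on the left by $\tau_i$ or by a scalar. So it is preserved under conjugation by the $\sg_i$. In characteristic $0$, the first cohomology of a finite group with values in a unipotent group is trivial. Hence some optimal cocharacter is centralized by $\bs$, contrary to $T=1$. This proves the claim.

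Reducing \eqref{Eq:Cocycle} modulo the maximal ideal now shows that $\bs$ and $\bt$ are conjugate. If ${}_{\bs}H$ had a nontrivial cocharacter $\chi$ over $K$, then $\chi(t_1)$ would be a solution with an eigenvalue outside $O$. So (a) and (b) hold in this case.

In general, put $H_1=Z_H(T)/T$, and let $H_2$ be the quotient of $H_1$ by its unipotent radical. Taking $\bs$-invariants is exact on Lie algebras, so the identity component of $H_2^{\bs}$ is a quotient of that of $Z_H(T)^{\bs}$. It therefore contains no nontrivial torus. By the case already treated, ${}_{\bs}H_2$ contains no nontrivial split torus. This gives (a).

For (b), conjugation by $\vp$ is an isomorphism ${}_{\bs}H\to{}_{\bt}H$. By (a) and the conjugacy of maximal split tori, we can alter $\vp$ by an element of ${}_{\bs}H(K)$ so that it carries $T$ onto a maximal torus of $H^{\bt}$. The resulting isomorphism of tori is defined over $k$. So if $h$ is a value of $\vp$ at a $k$-point, then $h^{-1}\vp$ centralizes $T$. Replacing $\vp$ by $h^{-1}\vp$ and $\bt$ by $h^{-1}\bt h$, we may assume that $\vp$ and $\bt$ lie in $Z_H(T)$. The images of $\bs$ and $\bt$ in $H_2$ are conjugate, by the first case. Using the vanishing of unipotent cohomology again, so are their images in $H_1$. This is (b).

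For (c), the field $K=k(t)$ is $C_1$. By the theorem of Springer and Steinberg, connected linear groups over $K$ have trivial first cohomology \cite[III.2.3]{Se}. Applied to ${}_\sg H^0$, this gives a solution of \eqref{Eq:Cocycle}. Now use (b).
\end{proof}

\section{Isomorphism of loop algebras}\label{Sec:Main}

In this section $A$ is a finitely generated $k$-algebra with a quasifinite grading and stable halves. An automorphism of $A_{k(s)}$ that takes the value $1$ is then of the first kind. Indeed, if it is of the second kind, so is $1$, and then $A$ is finite dimensional. So $G$ is the normal subgroup of all automorphisms joined to $1$ by a rational curve. We put $\Out(A)=\Aut(A)/G$.

\begin{theorem}\label{Thm:One}
Let $\sg\in N(\la)$ and $\tau\in N(\la')$ have finite order, where $\la$ and $\la'$ are admissible gradings. Then
$$L(A,\sg)\simeq_RL(A,\tau)\iff\sg\text{ and }\tau\text{ are conjugate in }\Out(A).$$
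\end{theorem}

\begin{proof}
If $\vp(z)$ satisfies \eqref{Eq:Cocycle}, then $\vp(\zeta_m)=\tau\vp(1)\sg^{-1}$. Also $\vp(\zeta_m)\vp(1)^{-1}\in G$. This proves ``$\Longrightarrow$''.

Conversely, after conjugating $\tau$ we may assume that $\sg\in G\tau$. If $A$ is finite dimensional, Proposition \ref{Prop:Finite}(c) applies to $\Aut(A)$. Otherwise $\sg$ and $\tau$ are of the same kind, so there is one sign $\ep$ with
$$\sg\la\sg^{-1}=\la^\ep,\qquad\tau\la'\tau^{-1}=\la'^{\,\ep}.$$
Let $S$ be an ordered maximal torus of $Z(\la)$ as in Section \ref{Sec:Conj}. Let $\Phi^+$ be the set of positive roots of the reductive quotient of $Z(\la)^0$. By the conjugacy of Borel pairs, the coset $\sg Z(\la)^0$ contains an element $\sg_1$ that normalizes $S$ and such that $\ep\sg_1$, acting on $X$, preserves $\Phi^+$. Every component of a linear algebraic group contains an element of finite order. Applying this to the normalizer of $S$, we can take $\sg_1$ of finite order. By Proposition \ref{Prop:Finite}(c) and \eqref{Eq:Erase}, we may replace $\sg$ by $\sg_1$.

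We claim that $\ell\mapsto\sg\ell^\ep\sg^{-1}$ preserves the dominant cocharacters of $S$. First, $\ep\sg$ permutes the weight sets of the irreducible modules, taken up to translation. If $\ep=1$, this holds because a lift of $\sg$ acts on $M$ and normalizes $\tG$. If $\ep=-1$, regard $M^\vee$ as a left $\Cl$-module by reversing products. It is the Fock space of the class of $A^-$. The group $\tG$ acts on it contragrediently, with weights opposite to those of $M$. So $\sg$ exchanges $M$ and $M^\vee$, and it carries each irreducible module to the dual of another one.

Next, let $W$ be irreducible. Apply Lemma \ref{Lem:Top}(b) to the torus $\la(\mathbb G_m)$, and use Corollary \ref{Cor:Conn}. We find that the top $\la$-weight space of $W$ is an irreducible rational representation of $Z(\la)^0$. Hence $\mu(W)$ is the only weight $\nu$ of $W$ such that $\la(\nu)$ is maximal and $\nu+\Phi^+$ contains no weight of $W$. This description involves only the weight set, $\la$ and $\Phi^+$. So it is compatible with $\ep\sg$, and the claim follows.

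By Theorem \ref{Thm:Conj} we can conjugate $\tau$ by an element of $G$ so that $\la'$ is a dominant cocharacter of $S$. We still have $\sg=g\tau$ for some $g\in G$. The cocharacter
$$\sg\la'^{\,\ep}\sg^{-1}=g\la'g^{-1}$$
is dominant and $G$-conjugate to $\la'$. By uniqueness it equals $\la'$. So $g\in G\cap Z(\la')=Z(\la')^0$. Thus $\sg$ and $\tau$ lie in the same component of $N(\la')$, and Proposition \ref{Prop:Finite}(c) with \eqref{Eq:Erase} finishes the proof.
\end{proof}

\begin{theorem}\label{Thm:Many}
Let $\bs$ and $\bt$ be commuting $n$-tuples of finite order elements of $Z(\la)$ and $Z(\la')$ respectively, where $\la$ and $\la'$ are admissible gradings. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $L(A,\bs)\simeq_RL(A,\bt)$;
\item[\rm(b)] $L(A,\bs)\ot_RK\simeq_KL(A,\bt)\ot_RK$;
\item[\rm(c)] $\bs$ and $\bt$ are equivalent by erasing in $\Aut(A)$.
\end{itemize}
\end{theorem}

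\begin{proof}
Formula \eqref{Eq:Erase} shows that (c) implies (a), and (a) clearly implies (b).

Assume (b), and let $\vp$ be a solution of \eqref{Eq:Cocycle} over $K_m$. The $K$-algebra $\mathcal A=L(A,\bs)\ot_RK$ is a form of $A_{K_m}$, so it is finitely generated. It carries the two quasifinite gradings $\la$ and $\vp^{-1}\la'\vp$. Since $A$ has stable halves, we may invert $\la'$ if necessary and assume that the second is admissible for the first.

The group of $\la$-graded automorphisms of $\mathcal A$ is ${}_{\bs}Z(\la)$. Let $T$ be a maximal torus of $Z(\la)^{\bs}$. By Proposition \ref{Prop:Finite}(a), $T_K$ is a maximal split torus of ${}_{\bs}Z(\la)$. Now apply Theorem \ref{Thm:Conj} to $\mathcal A$ over $K$. After composing $\vp$ with an automorphism of $\mathcal A$, we may assume that $\vp^{-1}\la'\vp$ is a cocharacter $\ell$ of $T$. Then $\ell$ is a quasifinite grading of $A$ itself, and it is centralized by $\bs$.

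Let $h\in\Aut(A)$ be the value of $\vp$ at a $k$-point where $\vp$ and $\vp^{-1}$ are regular. Then $h\ell h^{-1}=\la'$. So $\bs$, $h^{-1}\bt h$ and $h^{-1}\vp$ all lie in the linear algebraic group $Z(\ell)$. Proposition \ref{Prop:Finite}(b) gives (c).
\end{proof}

Isomorphism over $k$ is handled by the centroid argument of \cite[\S4]{ABP}. For $P=(p_{ij})\in\GL_n(\Z)$, let $\bt^P$ be the tuple with entries $\prod_j\tau_j^{p_{ij}}$.

\begin{cor}\label{Cor:k}
Suppose also that $AA=A$ and that the centroid of $A$ is $k$. In Theorem \ref{Thm:One}, the loop algebras are isomorphic over $k$ if and only if $\sg$ is conjugate in $\Out(A)$ to $\tau$ or $\tau^{-1}$. In Theorem \ref{Thm:Many}, the multiloop algebras are isomorphic over $k$ if and only if $\bs$ is equivalent by erasing to some $\bt^P$.
\end{cor}

\begin{proof}
The algebra $L(A,\bs)$ is perfect, so the elements of its centroid are $R$-linear. Such an element extends to $A\ot R_m$, where it is multiplication by a $\Gamma$-invariant scalar. So the centroid is $R$, and a $k$-isomorphism is semilinear over an automorphism of $R$. Every $k$-automorphism of $R$ is a monomial substitution followed by a scaling. It lifts to $R_m$, and the lift carries $L(A,\bt)$ onto some $L(A,\bt^P)$. Every $P$ arises in this way. Now apply the two theorems.
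\end{proof}

Finally, let $\g=\g_k(C)$, where $C$ is indecomposable, symmetrizable and not of finite type. This algebra is perfect and central \cite[\S6]{ABP}. By \cite{PK} (see \cite[\S7]{ABP}),
$$\Aut(\g)=\Aut^0(\g)\rtimes(\langle\omega\rangle\times\Aut(C)).$$
Here $\Aut^0(\g)$ is generated by the real root groups and the root lattice torus $T$, and $\omega$ is the Chevalley involution. For a subdiagram $J$ of finite type, let $\la_J$ be the admissible grading with $\deg e_i=0$ for $i\in J$ and $\deg e_i=1$ otherwise.

\begin{prop}\label{Prop:KMtuples}
Every finite group $\Sigma$ of automorphisms of the first kind of $\g$ preserves an admissible grading. Hence Theorem \ref{Thm:Many} and Corollary \ref{Cor:k} apply to all multiloop algebras of $\g$ of the first kind.
\end{prop}

\begin{proof}
The group $\Sigma$ lies in $\Aut^0(\g)\rtimes\Aut(C)$, so it acts on both halves of the twin building of $\g$. Their Davis realizations are complete CAT(0) spaces. So $\Sigma$ fixes a point in each, and hence stabilizes a spherical residue in each \cite[Chapters 8 and 12]{AB}. By the Birkhoff decomposition we may assume that both residues meet the standard twin apartment. Then $\Sigma$ preserves filtrations $\g^{\la_1}_{\ge i}$ and $\g^{\la_2}_{\le i}$, where $\la_1,\la_2$ are cocharacters of $T$, each conjugate under the Weyl group to some $\la_J$.

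The automorphisms preserving both filtrations preserve a finite dimensional generating space. They form a linear algebraic group $H$, which contains $T$ and $\Sigma$. Let $U$ be the unipotent normal subgroup of $H$ that acts trivially on the graded algebra associated with the first filtration. By the conjugacy of maximal tori in $\la_1(\mathbb G_m)U$, the cocharacters of $H$ that split this filtration form a principal homogeneous space under $U$. Since $H^1(\Sigma,U)$ is trivial, one of them is centralized by $\Sigma$. It is admissible, because the elements of $H$ are of the first kind.
\end{proof}

\begin{rem}
(a) For the principal grading $\la$ of $\g$ we have $Z(\la)^0=T$. By Corollary \ref{Cor:Conn}, $G$ therefore contains no nontrivial diagram automorphism. Since $\Aut^0(\g)\subseteq G$ and $\omega$ is of the second kind, $\Out(\g)=\langle\omega\rangle\times\Aut(C)$. The normal forms of \cite{KW}, recalled in \cite[\S9]{ABP}, show that every finite order automorphism is conjugate into some $N(\la_J)$. So in one variable Corollary \ref{Cor:k} gives the classification of the loop algebras of $\g$ obtained in \cite{ABP}.

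(b) For a finite dimensional simple base algebra, a condition like (c) of Theorem \ref{Thm:Many} appears in Naoi's classification up to support-isomorphism \cite{N}. Theorem \ref{Thm:Many} does not assume that the isomorphism respects any grading.
\end{rem}

\end{document}
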